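\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\let\le\leqslant
\let\ge\geqslant

\title{Optimal adjacency labelling without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonamy, Esperet, Groenland and Scott proved that every hereditary graph class has adjacency labels whose length is within $o(n)$ of the counting lower bound. We give a short elementary proof of their theorem, including its guarantees on encoding and decoding time. The proof uses no regularity lemma, no extremal graph theory and no description of the possible speeds of hereditary classes. It also leads to a smaller error term, and to labels of $O(\sqrt n\log n)$ bits for all hereditary classes of at most factorial speed.
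\end{abstract}

\section{Introduction}\label{sec:intro}

A graph can be stored by spreading its description over the vertices, so that any two of them jointly know whether they are adjacent. For example, place the $n$ vertices on a circle and let each record its position and its adjacencies to the next $\lfloor n/2\rfloor$ vertices. This takes $n/2+O(\log n)$ bits per vertex\footnote{We write $\log$ and $\ln$ for the binary and natural logarithms, and $[n]$ for $\{1,\dots,n\}$.}, as in Moon's construction~\cite{Moon}. For a restricted class of graphs one hopes to do better. This requires both compressing the description and sharing it evenly.

An \emph{adjacency labelling scheme}~\cite{KNR} for a class $\cG$ consists of an encoder, which assigns bit strings to the vertices of any graph in $\cG$, and a decoder, which is given the strings of two vertices and reports whether they are adjacent. As in~\cite{BEGS}, the scheme is called \emph{efficient} if the encoder runs in polynomial time and the decoder runs in constant time on a word RAM with $\Theta(\log n)$-bit words and the usual arithmetic and bitwise operations. A class is \emph{hereditary} if it contains all induced subgraphs of its members. All our classes are infinite, and bounds on label lengths are meant for sufficiently large $n$.

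Let $\cG_n$ be the set of $n$-vertex graphs in $\cG$, up to isomorphism, and put $\mu(n)=\frac1n\log|\cG_n|$. A graph can be reconstructed from its $n$ labels, which gives a lower bound.

\begin{observation}\label{obs:lower}
If $\cG$ has an adjacency labelling scheme with labels of $f(n)$ bits, then $f(n)\ge\mu(n)$.
\end{observation}

This bound was known to be asymptotically attained for some particular dense classes, including bipartite and $r$-partite graphs~\cite{AKTZ,Lozin}. Our subject is the following general result.

\begin{theorem}[Bonamy, Esperet, Groenland and Scott~\cite{BEGS}]\label{thm:main}
For every hereditary class $\cG$ and every $\delta>0$, there is an efficient adjacency labelling scheme for $\cG$ with labels of at most $\mu(n)+\delta n$ bits. There is also a scheme with labels of $\mu(n)+o(n)$ bits, and this is optimal up to the $o(n)$ term.
\end{theorem}

The only earlier proof that we know is the original one, whose method was recently adapted to universal posets~\cite{BGS}. It applies an algorithmic form of Szemer\'edi's Regularity Lemma and distinguishes four kinds of pairs of parts. These are handled with an induced embedding lemma~\cite{ABBM}, Tur\'an's theorem, an orientation theorem and Pagh's dictionaries~\cite{Pagh}. The Alekseev--Bollob\'as--Thomason theorem~\cite{Ale93,BT97} is then needed to recognise the resulting length as $\mu(n)+o(n)$.

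Our proof uses none of these results. It quotes only Bertrand's postulate and Shearer's inequality, the latter just to see that $\mu(n)/n$ converges. There are three steps.
\begin{enumerate}
\item A small graph in $\cG$ can be written down one vertex at a time so that every \emph{initial segment} of its vertices is cheap on average, although single vertices may be expensive.
\item By averaging, any ordered set of vertices can be labelled with the same guarantee on initial segments.
\item We split the pairs of vertices among the lines of an affine plane and treat one direction at a time. On each line, the vertices that have overpaid the most so far go first. This evens out the lengths.
\end{enumerate}

The ingredients have precedents. Alekseev~\cite{Ale82} compressed graphs from a hereditary class into a single string by covering the pairs with small blocks and recording the index of each block in the class. Step~1 ranks the children in a tree by weight, a device familiar from routing labels for trees~\cite{TZ}. The rule in Step~3 is a form of the greedy carpool rule of Fagin and Williams~\cite{FW}, and we analyse it with the usual exponential potential (see e.g.~\cite{Spencer}).

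\subsubsection*{Further consequences}

With little extra work, the same argument gives more.

\begin{theorem}\label{thm:more}
Let $\cG$ be a hereditary class.
\begin{enumerate}[(a)]
\item $\cG$ has an efficient scheme with labels of $\mu(n)+o(n)$ bits, whose encoder and decoder do not depend on $\cG$.
\item For some $\varepsilon>0$, $\cG$ has a scheme with labels of $\mu(n)+O(n^{1-\varepsilon})$ bits.
\item If $\mu(n)=O(\log n)$, then $\cG$ has a scheme with labels of $O(\sqrt n\log n)$ bits.
\end{enumerate}
\end{theorem}

The general scheme of~\cite{BEGS} loses constant decoding time when $\delta n$ is replaced by $o(n)$, and (a) removes this loss. Part~(b) was proved for comparability graphs in~\cite{BEGS}, and for classes with $\mu(n)=o(n)$ by Alon~\cite{Alon}. Part~(c) answers a question from~\cite[Section~3]{Alon}. Its exponent $1/2$ cannot be lowered, by the counterexamples of Hatami and Hatami~\cite{HH} to the Implicit Graph Conjecture.

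\paragraph{Organisation of the paper}
Section~\ref{sec:prelims} contains three standard facts, with proofs. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and Theorem~\ref{thm:more} in Section~\ref{sec:more}. Section~\ref{sec:ccl} raises an open problem.

\section{Preliminaries}\label{sec:prelims}

\subsection{Hereditary Classes}

Fix a hereditary class $\cG$, and let $g_n$ be the number of its graphs with vertex set $[n]$. Then
\begin{equation}\label{eq:labelled}
\mu(n)\le \tfrac1n\log g_n\le\mu(n)+\log n.
\end{equation}

\begin{lemma}[\cite{Ale82,BT95}]\label{lem:limit}
There is a constant $\alpha\ge0$ such that $\mu(n)=\alpha n+o(n)$.
\end{lemma}
\begin{proof}
Shearer's inequality~\cite{CGFS} states that if $\mathcal A$ is a family of subsets of a finite set $E$, and each element of $E$ lies in at least $d$ of the sets $E_1,\dots,E_n\subseteq E$, then $|\mathcal A|^d\le\prod_i|\{A\cap E_i:A\in\mathcal A\}|$. Apply it to the edge sets of our graphs on $[n]$, where $E_i$ is the set of pairs avoiding $i$. This gives $g_n^{n-2}\le g_{n-1}^n$ for $n\ge3$. So $\log g_n/\binom n2$ is non-increasing, and the lemma follows from~\eqref{eq:labelled}.
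\end{proof}

Let $\lambda_k$ be the least integer $\lambda$ such that $g_j\le2^{(\lambda-1)j}$ for all $j\in[k]$. Clearly $1\le\lambda_k\le k$. By~\eqref{eq:labelled} and Lemma~\ref{lem:limit},
\begin{equation}\label{eq:lambda}
\lambda_k\le\max_{j\le k}\mu(j)+\log k+2\le\alpha k+o(k).
\end{equation}

\subsection{Greedy Balancing}

\begin{lemma}\label{lem:balance}
Each element $v$ of an $n$-element set $V$ has an \emph{excess} $e(v)$, initially $0$. In each of $q$ rounds, $V$ is partitioned, each part is listed in non-increasing order of excess, and then a number $z(v)\in[-b,b]$ is added to each $e(v)$. Suppose that the sum of $z$ over an initial segment of a part is never positive. Then at the end $e(v)\le b\sqrt q\,(1+\ln n)$ for all $v$.
\end{lemma}
\begin{proof}
Put $\eta=1/(b\sqrt q)$ and $y(v)=\exp(\eta e(v))$. At the start of a round, $y$ is positive and non-increasing along each part, so it is a non-negative combination of indicator functions of initial segments. Hence $\sum_v y(v)z(v)\le0$. Since $\exp(s)\le1+s+s^2$ for $|s|\le1$,
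\[
\sum_v y(v)\exp(\eta z(v))\le\sum_v y(v)\Big(1+\eta z(v)+\frac1q\Big)\le\Big(1+\frac1q\Big)\sum_v y(v).
\]
At the end, each $y(v)$ is therefore at most $(1+1/q)^q\,n\le\exp(1+\ln n)$.
\end{proof}

\subsection{Lists of Short Strings}

For constant decoding time we use a two-level directory in the style of Jacobson~\cite{Jacobson}.

\begin{lemma}\label{lem:list}
Let $2\le k\le n^{1/6}$. A list of $M\le n$ bit strings, each of length at most $k$ and of total length $T$, can be stored in polynomial time in $T+O(M\log k+\sqrt n\log n)$ bits, so that the position and length of the $i$-th string can be found in constant time.
\end{lemma}
\begin{proof}
Concatenate the strings, and record each length in a field of $w=\lceil\log(k+1)\rceil$ bits. Divide the list into groups of $t=\lfloor(\log n)/(2w)\rfloor\ge1$ consecutive strings, and record where each group starts. This costs $O(Mw+\log n)$ extra bits. Finally, tabulate the sum of each of the $2^{tw}\le\sqrt n$ possible sequences of $t$ fields. To locate a string within its group, take the length fields of the group, set to zero those that do not precede the string, and look up the sum.
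\end{proof}

\section{Adjacency Labelling in Hereditary Classes}\label{sec:main}

We prove the following bound, in which the implied constant is absolute.

\begin{theorem}\label{thm:k}
For $2\le k\le n^{1/6}$, the $n$-vertex graphs of a hereditary class $\cG$ have an adjacency labelling scheme with labels of at most $(\lambda_k+O(\log k))\,n/k$ bits. For fixed $k$ the scheme is efficient.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:k}]
By~\eqref{eq:lambda}, a large enough constant $k$ gives an efficient scheme with at most $(\alpha+\delta/2)n$ bits per label. The choice $k=\lfloor n^{1/6}\rfloor$ gives $\alpha n+o(n)$ bits. Now apply Lemma~\ref{lem:limit} and Observation~\ref{obs:lower}.
\end{proof}

We carry out the three steps in turn. Fix $k\ge2$ and write $\lambda=\lambda_k$. Let $\cF$ consist of the graphs in $\cG$ whose vertex set is $[j]$ for some $j\in[k]$. For such a graph $H$ and $0\le i\le j$, let $H_i$ be the subgraph induced by $[i]$. In particular, $H_0$ has no vertices.

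\begin{lemma}\label{lem:code}
There are bit strings $c(H)$, called \emph{codewords}, such that for every $H\in\cF$ with vertex set $[j]$,
\begin{enumerate}[(i)]
\item $H$ is determined by $H_{j-1}$ and $c(H)$;
\item $|c(H)|\le j-1$;
\item $|c(H_1)|+\dots+|c(H_j)|\le\lambda j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Form a tree with root $H_0$ in which each $H\in\cF$ on $[j]$ has parent $H_{j-1}$ and weight $2^{-\lambda j}$. The root has weight $0$. Let $W(H)$ be the total weight of $H$ and its descendants. By the choice of $\lambda$ we have $W(H_0)\le\sum_{j\ge1}2^{-j}=1$.

Rank the children of each node as $1,2,\dots$ in non-increasing order of $W$. Let $r(H)$ be the rank of $H$, and let $c(H)$ be the binary expansion of $r(H)$ without its leading $1$. Then (i) holds and $|c(H)|\le\log r(H)$. As $H_{j-1}$ has at most $2^{j-1}$ children, (ii) follows. The ranking ensures that $r(H_i)W(H_i)\le W(H_{i-1})$, so
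\[
r(H_1)\cdots r(H_j)\le W(H_0)/W(H)\le2^{\lambda j}.
\]
This gives (iii).
\end{proof}

Now let $G=(V,E)\in\cG$. For distinct vertices $u_1,\dots,u_j$, write $G[u_1,\dots,u_j]$ for the subgraph they induce, with $u_i$ renamed $i$.

Let $L\subseteq V$ be a non-empty ordered set and put $m=m_L=\lceil|L|/k\rceil$. Cut $L$ into consecutive \emph{rows} $R_1,R_2,\dots$ of $m$ vertices each, except that the last may be shorter. There are at most $k$ rows. An \emph{arrangement} of $L$ numbers the vertices of each row $R_j$ as $v_{j,1},\dots,v_{j,|R_j|}$, in any order. Its \emph{column} $a$ is the sequence $v_{1,a},v_{2,a},\dots$. For $v\in R_j$ and $a\in[m]$, define
\[
H(v,a)=G[v_{1,a},\dots,v_{j-1,a},v]
\qquad\text{and}\qquad
x_L(v)=\sum_{a=1}^m|c(H(v,a))|.
\]
Here $H(v,a)\in\cF$ because $\cG$ is hereditary. The vertex $v$ will store these $m$ codewords, at a cost of $x_L(v)$ bits. By~(i), a vertex in an earlier row that knows the graph on its own column can then read off whether it is adjacent to $v$. By~(ii),
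\begin{equation}\label{eq:crude}
x_L(v)\le(j-1)m\le|L|\qquad\text{for all }v\in R_j.
\end{equation}

\begin{lemma}\label{lem:arrange}
There is an arrangement of $L$ such that $\sum_{v\in U}x_L(v)\le(\lambda+1)m|U|$ for every initial segment $U$ of the given order on $L$.
\end{lemma}
\begin{proof}
We number the rows in turn, making each column's own vertices expensive. Once the rows before $R_j$ are numbered, the graphs $H(v,a)$ with $v\in R_j$ are determined. If $R_j$ is a short last row, number it arbitrarily. Otherwise, the $m$ cyclic shifts of any numbering of $R_j$ put each vertex in each column exactly once. We may thus choose a shift for which
\[
\sum_{v\in R_j}x_L(v)\le m\sum_{a=1}^m|c(H(v_{j,a},a))|.
\]
An initial segment $U$ consists of $s=\lfloor|U|/m\rfloor$ full rows and fewer than $m$ vertices of the next row. Applying (iii) to the first $s$ vertices of each column, we see that the full rows cost at most
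\[
m\sum_{a=1}^m\sum_{j=1}^s|c(G[v_{1,a},\dots,v_{j,a}])|\le\lambda sm^2.
\]
The remaining vertices of $U$ cost at most $sm^2$ in total, by~\eqref{eq:crude}. Since $sm\le|U|$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:k}]
By Bertrand's postulate there is a prime $p$ with $\sqrt n\le p\le2\sqrt n$. Identify $V$ with any $n$ points of the plane $\mathbb F_p^2$. By a \emph{line} we mean a non-empty intersection of $V$ with a line of this plane. The lines in each of the $p+1$ directions partition $V$, and any two vertices lie on exactly one common line. Hence $\sum_{L\ni v}(|L|-1)=n-1$ for every $v$, where the sum has one term for each direction. As $m_L\le(|L|-1)/k+1$, we get
\begin{equation}\label{eq:M}
M_v:=\sum_{L\ni v}m_L\le n/k+p+1.
\end{equation}

We run the process of Lemma~\ref{lem:balance} with one round for each direction. In that round, order every line $L$ in this direction by non-increasing excess, arrange it by Lemma~\ref{lem:arrange}, and set
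\[
z(v)=x_L(v)-(\lambda+1)m_L\qquad\text{for }v\in L.
\]
Lemma~\ref{lem:arrange} says exactly that no initial segment has positive sum. Also $|z(v)|\le4p$, because $x_L(v)\le p$ by~\eqref{eq:crude} and $(\lambda+1)m_L\le2k(p/k+1)\le4p$. So Lemma~\ref{lem:balance} gives, for every vertex $v$,
\begin{equation}\label{eq:total}
\sum_{L\ni v}x_L(v)\le(\lambda+1)M_v+O(n^{3/4}\log n)\le\lambda n/k+O(n/k).
\end{equation}
The last step uses~\eqref{eq:M} and $\lambda\le k\le n^{1/6}$.

\medskip

The label of $v$ has three parts.
\begin{enumerate}[(A)]
\item The numbers $n,k,p$, the coordinates of $v$, and a table of inverses modulo $p$.
\item A list of $M_v$ strings, ordered by direction and then by column, and stored using Lemma~\ref{lem:list}. If $v$ is in row $j$ of $L$ and $a\in[m_L]$, the string for $(L,a)$ is $c(H(v,a))$ preceded by one bit. This bit tells whether $v_{j,a}$ exists and is adjacent to $v$.
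\item For each direction, a record of fixed width $O(k^2+\log n)$ about the line $L$ through $v$. It holds the row and column numbers of $v$, the graph induced by the column of $v$ (in row order), and the index of $(L,1)$ in the list.
\end{enumerate}
A header of $O(\log n)$ bits locates these parts and their components, and labels are padded to a common length. Parts (A) and (C) take $O(\sqrt n\,(k^2+\log n))=O(n/k)$ bits. By~\eqref{eq:M}, \eqref{eq:total} and Lemma~\ref{lem:list}, part (B) takes at most $(\lambda+O(\log k))\,n/k$ bits. This is the required length.

\medskip

Given the labels of distinct vertices $u$ and $v$, the decoder computes the direction of their common line $L$ from (A). From (C) it learns their rows $i$ and $j$, say with $i\le j$, and the column $a$ of $u$. It fetches the string for $(L,a)$ from the label of $v$. If $i=j$, the first bit is the answer. If $i<j$, the record of $u$ supplies $G[v_{1,a},\dots,v_{j-1,a}]$. Together with the codeword, this determines $H(v,a)$, and $uv\in E$ if and only if $ij$ is an edge of $H(v,a)$.

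For fixed $k$, the codewords form a finite table built into both algorithms, so decoding takes constant time. The encoder runs in polynomial time: on each line it sorts the vertices, looks up $m_L|L|$ codewords, and compares $m_L$ shifts per row.
\end{proof}

\section{Varying the Block Size}\label{sec:more}

The three parts of Theorem~\ref{thm:more} come from three choices of $k$.

\begin{proof}[Proof of Theorem~\ref{thm:more}(a)]
Take $k=\lfloor\sqrt{\log n}\rfloor$. The construction above works for any family $\cF$ of graphs on the sets $[j]$, $j\in[k]$, that is closed under $H\mapsto H_i$ for $i\ge1$ and contains all the graphs $H(v,a)$ met by the encoder. We only need to define $\lambda$ by counting graphs in $\cF$ instead of $\cG$.

Start with $\cF$ containing just the one-vertex graph. Whenever the encoder meets a graph outside $\cF$, add it and its ancestors to $\cF$, recompute $\lambda$ and the codewords, and restart. Since $|\cF|\le k2^{\binom k2}\le k\sqrt n$, the total time is polynomial. Only induced subgraphs of $G$ are added, so $\lambda\le\lambda_k$ throughout.

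Append to each label the final table $(j,H_{j-1},r(H))\mapsto H$, as an array with $k2^{\binom k2}$ entries of $k^2$ bits. This costs $o(n)$ bits. Represent each graph on $[j]$ by one bit per pair, with the pairs sorted by their larger element. The graph then fits in $O(1)$ words, and each $H_i$ is a prefix of $H$, so decoding takes constant time. By~\eqref{eq:lambda} and Lemma~\ref{lem:limit}, the labels have $\mu(n)+o(n)$ bits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:more}(b)]
Here, and only here, we use a deep result. Alon, Balogh, Bollob\'as and Morris~\cite[Theorem~1]{ABBM} proved that if $\cG$ is not the class of all graphs, then there are an integer $r\ge1$ and $\gamma\in(0,1)$ such that
\[
0\le\log g_n-(1-1/r)n^2/2\le n^{2-\gamma}
\]
for all large $n$. By~\eqref{eq:labelled}, $\mu(n)=\alpha n+O(n^{1-\gamma})$, and this also holds for the class of all graphs. The first inequality in~\eqref{eq:lambda} now gives $\lambda_k\le\alpha k+O(k^{1-\gamma})$. Theorem~\ref{thm:k} with $k=\lfloor n^{1/6}\rfloor$ yields labels of $\mu(n)+O(n^{1-\gamma/6})$ bits.
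\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:more}(c)]
Constant factors no longer matter, and Lemma~\ref{lem:code} alone suffices. Take $k=2\lceil\sqrt n\rceil$, so that $\lambda=\lambda_k=O(\log n)$ by~\eqref{eq:lambda}. We remove blocks of vertices from $G$ one at a time.

While at least $k$ vertices remain, choose distinct $v_1,\dots,v_k$ among them in turn, with $v_j$ maximising $|c(G[v_1,\dots,v_j])|$. By Lemma~\ref{lem:code}(iii), this maximum is at most $2\lambda$ for some $j>k/2$. Remove the block $(v_1,\dots,v_{j-1})$, and let every remaining vertex $v$ store $c(G[v_1,\dots,v_{j-1},v])$ and its length. By the choice of $v_j$, this codeword has at most $2\lambda$ bits. When fewer than $k$ vertices remain, they form the last block.

Each vertex also stores the number of its block, its position there, and the index in $\cF$ of the graph induced by the block. As there are at most $2n/k+1$ blocks and $|\cF|\le2^{\lambda k}$, the labels have $O(\lambda n/k+\lambda k)=O(\sqrt n\log n)$ bits. Two vertices in the same block both know its graph. For vertices in different blocks, apply Lemma~\ref{lem:code}(i) to the graph of the earlier block and the corresponding codeword of the later vertex.
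\end{proof}

\section{Conclusion}\label{sec:ccl}

Optimal labels for a dense hereditary class can be built from a count of its small graphs, with no information about their structure. Our schemes are efficient as long as the table of codewords is small, and this limits the error term that we can reach efficiently. The decoders in Theorem~\ref{thm:more}(b) and~(c) depend on the graphs of $\cG$ with polynomially many vertices, and we claim no time bound for them. The following question extends one asked in~\cite{BEGS} about reachability labels.

\begin{problem}
Does every hereditary class have an efficient adjacency labelling scheme with labels of $\mu(n)+O(n^{1-\varepsilon})$ bits, for some $\varepsilon>0$ depending on the class?
\end{problem}

\end{document}
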